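\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tri}[1]{|\!|\!|{#1}|\!|\!|}
\newcommand{\vr}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the renorming theorem for AM-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oikhberg and Tursi showed that a small perturbation of the norm of a separable AM-space can remove every lattice isometry except the identity, and that the AM-property can be kept when there is at most one atom. We give a short elementary proof, carried out in the given space rather than in an approximating Benyamini space. It rests on a numerical invariant of real-valued lattice homomorphisms, and applies to all closed sublattices of $\ell_\infty$.
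\end{abstract}

\maketitle

\parindent=0pt
\parskip=3pt

\section{Introduction}\label{s:intro}

The isometry group of a Banach space is very sensitive to the choice of an equivalent norm. (All spaces in this note are real, and all isometries are linear and onto.) Bellenot \cite{Be} reduced this group to $\{\pm I\}$ by renorming an arbitrary separable space, and Jarosz \cite{Ja} did so without separability. Other groups were realized in \cite{FG} and \cite{FR}.

For a Banach lattice, the natural object is the group of \emph{lattice isometries}, that is, of isometries which commute with $\vee$ and $\wedge$. A lattice norm is an \emph{AM-norm} if $\|x \vee y\| = \max\{\|x\|,\|y\|\}$ whenever $x,y \geq 0$, and a Banach lattice with such a norm is an \emph{AM-space}. An \emph{atom} is a non-zero $e \geq 0$ for which $[0,e]$ consists of multiples of $e$; atoms are counted up to scaling. We give a new proof of the following result of Oikhberg and Tursi \cite[Theorem 1.1]{OT}.

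\begin{theorem}\label{t:main}
Let $(X,\|\cdot\|)$ be a separable AM-space, and let $c>1$. There is a lattice norm $\tri{\cdot}$ on $X$, with $\|\cdot\| \leq \tri{\cdot} \leq c\|\cdot\|$, whose only lattice isometry is the identity. When $X$ has at most one atom, there is an AM-norm with these properties.
\end{theorem}

The last assertion fails as soon as there are two atoms (Remark \ref{r:atoms}). In a sequel \cite{OT2}, the same authors realize other groups of lattice isometries on spaces $C_0(L)$.

The proof in \cite{OT} first replaces $X$ by a nearby ``Benyamini space,'' using a construction from \cite{Ben}. It then develops extension theorems for such spaces, describes their atoms and duals, and analyzes weak$^*$ limits of point evaluations. We keep three ideas from that proof: countably many evaluations receive distinct weights; an isometry is studied through the permutation it induces on the normalized evaluations; and atoms are told apart by the norm on the span of two of them. To handle several atoms we use a norm of the form $\|x\|+\mu(|x|)$, with $\mu \in X^*_+$. The effect of such a renorming on lattice homomorphisms was computed by Bilokopytov, Garc\'ia-S\'anchez, de Hevia, Mart\'inez-Cervantes and Tradacete \cite[Lemma 3.2]{BGHMT}. Lemmas \ref{l:cut} and \ref{l:new}(1) below are close to their argument.

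The new ingredient is a number $\rho(f) \in [0,1]$, attached in Section \ref{s:hom} to each norm one lattice homomorphism $f : X \to \R$. It equals $1$ with countably many exceptions, and it vanishes only if $f$ comes from an atom. In Section \ref{s:renorm} we show that our renormings simply divide $\rho(f)$ by the weight of $f$. So we can choose the weights \emph{after} $\rho$ is known, in a way that makes the non-zero quotients distinct. This removes the need for Benyamini spaces, extension theorems, a description of $X^*$, and weak$^*$ limits.

Beyond the definitions, we use only Kakutani's theorem \cite{Ka}: every AM-space is lattice isometric to a closed sublattice of $C(K)$, for some compact Hausdorff space $K$. A norm and its dual norm are denoted by the same symbol, and $\sup \emptyset = 0$.

\section{Lattice homomorphisms on AM-spaces}\label{s:hom}

\subsection{An invariant and its basic properties}

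Fix a separable AM-space $X \neq \{0\}$, and let $S$ be the set of all lattice homomorphisms $X \to \R$ of norm one. By Kakutani's theorem, for each non-zero $x \in X$ there is $f \in S$ (a point evaluation) with $|f(x)| = \|x\|$. Applying this to a dense sequence, we obtain a countable, possibly finite, set $D \subset S$ such that
\begin{equation}\label{eq:norming}
\|x\| = \sup_{f \in D} |f(x)| \qquad (x \in X).
\end{equation}

\begin{definition}
For $f \in S$ and $x \in X$, let
\[
p_f(x) = \sup_{g \in S \setminus \{f\}} |g(x)|
\qquad \text{and} \qquad
\rho(f) = \inf \{ p_f(x) : f(x) = 1 \}.
\]
\end{definition}

For instance, if $X = C(K)$, then $\rho(\delta_t)$ is $0$ when $t$ is isolated and $1$ otherwise. Intermediate values also occur: for $0<a<1$, the first coordinate functional on $\{x \in \ell_\infty : \lim_n x_n = a x_1\}$ has $\rho = a$. Part (2) of the next lemma is related to \cite[Proposition 2.3]{BGHMT}.

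\begin{lemma}\label{l:rho}
Let $f \in S$.
\begin{enumerate}
\item $0 \leq \rho(f) \leq 1$, and $\rho(f) = 1$ if $f \notin D$.
\item If $\rho(f) = 0$, then there is an atom $e_f \in X$ such that $f(e_f) = 1$, and $g(e_f) = 0$ for all $g \in S \setminus \{f\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\|f\|=1$, we have $\inf\{\|x\| : f(x) = 1\} = 1$. Moreover $p_f \leq \|\cdot\|$, and by \eqref{eq:norming} equality holds if $f \notin D$.

(2) Take $x_n \in X$ with $f(x_n) = 1$ and $p_f(x_n) \to 0$. Passing to $|x_n|$, assume $x_n \geq 0$. As $f(x_n - x_m) = 0$, \eqref{eq:norming} gives
\[
\|x_n - x_m\| = p_f(x_n - x_m) \leq p_f(x_n) + p_f(x_m).
\]
So $(x_n)$ converges to some $e_f \geq 0$ with $f(e_f) = 1$ and $p_f(e_f) = 0$. If $0 \leq y \leq e_f$, then every member of $S$ vanishes at $y - f(y) e_f$, whence $y = f(y) e_f$. Thus $e_f$ is an atom.
\end{proof}

\subsection{Separating one homomorphism from the others}

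\begin{lemma}\label{l:cut}
Let $(\vr_g)_{g \in S}$ be a summable family of non-negative numbers. Suppose $f \in S$, $f(x) = 1$, and $\eta > 0$. Then there is $y \in X$ with
\[
0 \leq y \leq |x|, \qquad f(y) = 1, \qquad \sum_{g \neq f} \vr_g \, g(y) < \eta .
\]
\end{lemma}

\begin{proof}
Choose a finite set $F \subset S \setminus \{f\}$ with $\|x\| \sum_{g \notin F \cup \{f\}} \vr_g < \eta$. Two distinct positive functionals of norm one are linearly independent, so for each $g \in F$ there is $z_g \in X$ with $f(z_g) = 1$ and $g(z_g) = 0$. Let $y$ be the infimum of $|x|$ and the vectors $|z_g|$, $g \in F$. Then $f(y) = 1$, $g(y) = 0$ for $g \in F$, and $g(y) \leq \|x\|$ for all $g \in S$.
\end{proof}

\section{Renormings of AM-spaces}\label{s:renorm}

We now prove Theorem \ref{t:main}. Let $A = \{f \in S : \rho(f) = 0\}$; by Lemma \ref{l:rho}(1), $A \subset D$. Put $\vr_f = 0$ for $f \in S \setminus D$. For $f \in D$, choose distinct numbers $\vr_f > 0$, with $\sum_f \vr_f \leq c-1$, so that the function
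\[
r(f) = \frac{\rho(f)}{1+\vr_f} \qquad (f \in S)
\]
is injective on $D \setminus A$. To do this, enumerate $D$ and pick the $n$-th number in $(0, 2^{-n}(c-1))$; at each step only finitely many values are forbidden. By Lemma \ref{l:rho}(1),
\begin{equation}\label{eq:values}
r = 0 \text{ on } A, \qquad 0 < r < 1 \text{ on } D \setminus A, \qquad r = 1 \text{ on } S \setminus D.
\end{equation}
Write $\hat f = (1+\vr_f) f$, and define
\[
\tri{x} =
\begin{cases}
\displaystyle \sup_{f \in S} |\hat f(x)| & \text{if } |A| \leq 1, \\[3mm]
\displaystyle \|x\| + \sum_{f \in S} \vr_f |f(x)| & \text{if } |A| \geq 2.
\end{cases}
\]
In either case
\begin{equation}\label{eq:sandwich}
\|x\| \leq \sup_{f \in S} |\hat f(x)| \leq \tri{x} \leq \|x\| + \sum_{f \in S} \vr_f |f(x)| \leq c \|x\| .
\end{equation}
Since $S$ consists of lattice homomorphisms, both formulas give lattice norms, and the first gives an AM-norm. The atoms $e_f$ ($f \in A$) are pairwise non-proportional, so the first formula applies whenever $X$ has at most one atom.

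It remains to determine the lattice isometries. For this we express $r$ in terms of the new norm. Let $q_f(x) = \sup_{g \in S \setminus \{f\}} |\hat g(x)|$.

\begin{lemma}\label{l:new}
For every $f \in S$:
\begin{enumerate}
\item $\tri{\hat f} = 1$.
\item $r(f) = \inf \{ q_f(x) : \hat f(x) = 1 \}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $f(x) = 1$. Then $\tri{x} \geq 1 + \vr_f$ and $q_f(x) \geq p_f(x)$. On the other hand, given $\eta > 0$, the vector $y$ from Lemma \ref{l:cut} satisfies $f(y) = 1$,
\[
\tri{y} \leq \|x\| + \vr_f + \eta, \qquad \text{and} \qquad q_f(y) \leq p_f(x) + \eta ,
\]
where the first estimate uses \eqref{eq:sandwich}. Taking infima over $x$ and $\eta$, we get
\[
\inf \{ \tri{x} : f(x) = 1 \} = 1 + \vr_f, \qquad \inf \{ q_f(x) : f(x) = 1 \} = \rho(f).
\]
Replacing the constraint $f(x) = 1$ by $\hat f(x) = 1$ divides both infima by $1+\vr_f$, which gives (1) and (2).
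\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{t:main}]
Let $T$ be a lattice isometry of $(X,\tri{\cdot})$. Each non-zero lattice homomorphism $X \to \R$ is a positive multiple of exactly one $f \in S$. By Lemma \ref{l:new}(1), those of $\tri{\cdot}$-norm one are therefore precisely the functionals $\hat f$. They are permuted by $T^*$, so there is a bijection $\psi : S \to S$ with
\[
\hat f(Tx) = \widehat{\psi(f)}(x) \qquad (f \in S, \ x \in X).
\]
It is enough to show that $\psi$ fixes each $f \in D$: then $f(Tx - x) = 0$ for all such $f$, and $Tx = x$ by \eqref{eq:norming}.

We have $q_f(Tx) = q_{\psi(f)}(x)$, so Lemma \ref{l:new}(2) yields $r \circ \psi = r$. By \eqref{eq:values} and the injectivity of $r$ on $D \setminus A$, the map $\psi$ fixes each point of $D \setminus A$ and permutes $A$. This finishes the proof if $|A| \leq 1$.

Suppose $|A| \geq 2$. For $f \in A$, let $u_f = e_f/(1+\vr_f)$. This is the unique vector at which $\hat f$ equals $1$ and all the other $\hat g$ vanish, so $T u_{\psi(f)} = u_f$. For any distinct $f, g \in A$ we have $c/(1+\vr_g) \geq 1$, hence $\|u_f + c u_g\| = c/(1+\vr_g)$ by \eqref{eq:norming}, and
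\[
\tri{u_f + c u_g} = \frac{c}{1+\vr_g} + \frac{\vr_f}{1+\vr_f} + \frac{c\,\vr_g}{1+\vr_g} = c + \frac{\vr_f}{1+\vr_f}.
\]
Given $f \in A$, pick $g \in A \setminus \{f\}$. The isometry $T$ sends $u_{\psi(f)} + c u_{\psi(g)}$ to $u_f + c u_g$, so the last formula gives $\vr_{\psi(f)} = \vr_f$. These numbers were chosen distinct on $D$, and thus $\psi(f) = f$.
\end{proof}

\begin{remark}
Separability served only to produce a countable set $D$ satisfying \eqref{eq:norming}. Hence Theorem \ref{t:main} holds for every closed sublattice $X$ of $\ell_\infty$: take for $D$ the normalized non-zero restrictions of the coordinate functionals to $X$. This includes $C(K)$ for every separable compact Hausdorff space $K$, metrizable or not.
\end{remark}

\begin{remark}\label{r:atoms}
As observed in \cite[Remark 3.8]{OT}, no AM-norm can work when there are two atoms $e$ and $e'$. Normalize them in such a norm. Every vector is a disjoint sum $\alpha e + \beta e' + z$, whose norm is the largest of $|\alpha|$, $|\beta|$ and the norm of $z$. Exchanging $\alpha$ and $\beta$ is then a lattice isometry other than the identity.
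\end{remark}

\end{document}
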